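\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathsf{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}

\title[Twist families of matrices]{Twist families of matrices and the decidability of stability and boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study finite families of real $d\times d$ matrices satisfying a twist condition, which in every dimension holds on an explicit open set of positive matrices. The Mather sets of such a family have linear complexity. For algebraic entries, it is decidable whether the joint spectral radius is less than one, and whether the lower spectral radius is greater than one. For pairs in the explicit open set it is also decidable whether all products are bounded, a problem which is undecidable for general pairs. When no periodic product is optimal, the algorithms find a substitution which certifies the answer. Its existence follows from an arithmetic statement about polynomial maps, proved in the appendix.
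\end{abstract}
\maketitle

\section{Introduction}

Let $\A=(A_1,\ldots,A_m)$ be real $d\times d$ matrices, and for a word $w=x_1\cdots x_n$ write $A_w:=A_{x_n}\cdots A_{x_1}$. The \emph{joint spectral radius} \cite{RS} and the \emph{lower spectral radius} of $\A$ are
\[\varrho^+(\A):=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n},\qquad \varrho^-(\A):=\lim_{n\to\infty}\min_{|w|=n}\|A_w\|^{1/n}.\]
The associated switched system is asymptotically stable under arbitrary switching exactly when $\varrho^+<1$. V. Blondel, J. Theys and J. Tsitsiklis \cite{BTT} asked whether this is decidable for rational matrices, and the question is recorded as open in \cite{SLL}. The inequality $\varrho^+\leq1$ and the boundedness of all products are undecidable, even for pairs of non-negative matrices \cite{BT}.

Each of the inequalities $\varrho^+<1$ and $\varrho^+>1$ can be verified by a finite computation, so the difficulty is to recognise the case $\varrho^+=1$. The traditional approach is the \emph{finiteness property} of J. Lagarias and Y. Wang \cite{LW}: the existence of a word with $\rho(A_w)=(\varrho^+)^{|w|}$, where $\rho$ is the ordinary spectral radius. This holds, for example, for pairs of binary $2\times2$ matrices \cite{JB}. However, T. Bousch and J. Mairesse \cite{BM} found real pairs whose optimal sequences are Sturmian and aperiodic (see also \cite{JP}), and a counterexample of Li with binary matrices is reported in \cite{Sun}.

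In this article we solve the stability problem, in every dimension, for a class in which the finiteness property does fail for some real parameters. For an open set of pairs we solve the boundedness problem as well. We do not settle the question of \cite{BTT} for arbitrary matrices, even in dimension two, and we obtain no bound on the running time.

The structural result behind the algorithms concerns the Mather sets introduced by I. D. Morris \cite{M2}. The closest earlier work is that of J. Bochi and M. Rams \cite{BR}, who proved that these sets have zero entropy for dominated $2\times2$ families satisfying a non-overlapping condition. We improve zero entropy to linear complexity and remove the restriction on the dimension. Some hypothesis is necessary, since in general all extremal sequences may have complexity exceeding any given polynomial \cite{HMS}.

\section{Notation and statement of main theorems}

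Let $\I=\{1,\ldots,m\}$ and $d\geq2$. Norms are Euclidean. We write points of $\I^{\mathbb Z}$ as $(p,f)$, where $p=\cdots x_{-2}x_{-1}$ is the \emph{past} and $f=x_0x_1\cdots$ is the \emph{future}. For a subshift $X$, let $L_n(X)$ be the set of its words of length $n$. Such a word is \emph{right-special} if it has at least two extensions by one letter on the right. The symbols $C$ and $c$ denote positive constants which may change from line to line.

We call $\A$ \emph{dominated} if there are unit vectors $u(p)$ and $v(f)$, defined up to sign, and constants $C>1$, $\theta\in(0,1)$ with the following properties. The vector $A_iu(p)$ is proportional to $u(pi)$, the vector $A_i^Tv(f)$ is proportional to $v(if)$, and for all $p$, $f$ and all possibly empty words $w$,
\begin{equation}\label{dom}
|\langle v(f),A_wu(p)\rangle|\geq C^{-1}\|A_w\|>0,\qquad \eta(w):=\frac{\|\wedge^2A_w\|}{\|A_w\|^2}\leq C\theta^{|w|}.
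\end{equation}
For invertible matrices this is the usual notion of domination of index one \cite{BG}. Positive matrices are dominated, with positive $u$ and $v$, by Birkhoff's contraction theorem. Define the cross-ratio
\begin{equation}\label{kappa}
\kappa_w(p,p';f,f'):=\log\left|\frac{\langle v(f),A_wu(p)\rangle\,\langle v(f'),A_wu(p')\rangle}{\langle v(f),A_wu(p')\rangle\,\langle v(f'),A_wu(p)\rangle}\right|.
\end{equation}
A dominated family is a \emph{twist family} if there are $c>0$ and $n_0$ such that
\begin{equation}\label{twist}
|\kappa_w(p,p';f,f')|\geq c\,\eta(w)>0
\end{equation}
whenever $|w|\geq n_0$, the last letters of $p,p'$ differ, and the first letters of $f,f'$ differ.

We call $\A$ \emph{ordered} if its entries are positive and there are total orders $<_1$, $<_2$ on $\I$ for which the following two matrices have all $2\times2$ minors positive:
\begin{itemize}
\item the $d\times md$ matrix obtained by placing the $A_i$ side by side in the order $<_1$;
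\item the $md\times d$ matrix obtained by stacking the $A_i$ in the order $<_2$.
\end{itemize}
This is an open condition, preserved when each $A_i$ is multiplied by its own positive scalar. Examples exist for every $d$ and every pair of orders: if $i$ has ranks $r_1(i)$ and $r_2(i)$ in the two orders, take $(A_i)_{st}=2^{(s+dr_2(i))(t+dr_1(i))}$. Lemma \ref{examples} shows that ordered families, and the families of \cite{BR}, are twist families.

Let $\lambda(\mu)$ be the top Lyapunov exponent of a shift-invariant measure $\mu$. The \emph{Mather sets} $Z^\pm$ are the closures of the unions of the supports of the measures with $\lambda(\mu)=\log\varrho^\pm$.

\begin{theorem}\label{structure}
Let $\A$ be a twist family. Then for either sign:
\begin{enumerate}
\item $\#L_n(Z^\pm)\leq Cn$ for all $n\geq1$.
\item For each $n\geq1$ there is a word $w$ with $1\leq|w|\leq Cn$ and
\[\big|\log\rho(A_w)^{1/|w|}-\log\varrho^\pm\big|\leq C\theta^n.\]
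\item If $\A$ is ordered, then $\#L_n(Z^\pm)\leq(m-1)n+1$.
\end{enumerate}
\end{theorem}

Thus periodic products approximate $\varrho^+$ exponentially well. The general rate proved in \cite{M1} is superpolynomial.

\begin{theorem}\label{decide}
There is an algorithm which, given a twist family with real algebraic entries, decides whether $\varrho^+<1$ and whether $\varrho^->1$.
\end{theorem}

The dimension is part of the input, and the constants in \eqref{dom} and \eqref{twist} need not be supplied.

\begin{theorem}\label{pairs}
There is an algorithm which, given an ordered pair of $d\times d$ matrices with real algebraic entries, decides which of $\varrho^+<1$, $\varrho^+=1$ and $\varrho^+>1$ holds, and whether the set of all products is bounded.

If the two orders are opposite, the maximising measure is a unique Sturmian measure. If its slope is neither rational nor quadratic, then $\varrho^+$ is transcendental.
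\end{theorem}

The first two theorems are proved in \S\ref{proofs}, and the third in \S\ref{app}.

\section{Preliminaries to the proofs}

Throughout this section $\A$ is dominated. By \eqref{dom} we have $\|A_wu(p)\|\geq C^{-1}\|A_w\|$, and likewise for $A_w^Tv(f)$. Hence
\begin{equation}\label{holder}
\|u(pw)\wedge u(p'w)\|\leq C\theta^{|w|},\qquad\|v(wf)\wedge v(wf')\|\leq C\theta^{|w|}.
\end{equation}
For nonempty $w$, the vector $u(\cdots www)$ is an eigenvector of $A_w$. Applying \eqref{dom} to the powers of $w$ shows that its eigenvalue is $\pm\rho(A_w)$, that the other $d-1$ eigenvalues have modulus at most $\theta^{|w|}\rho(A_w)$, and that
\begin{equation}\label{quasi}
(\varrho^-)^{|w|}\leq\|A_w\|\leq C\rho(A_w)\leq C(\varrho^+)^{|w|}.
\end{equation}
Applying \eqref{dom} one letter at a time shows that $\varrho^->0$.

Let $a$ and $b$ be the numerator and denominator in \eqref{kappa}. Both have modulus comparable to $\|A_w\|^2$, and
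\begin{equation}\label{minor}
a-b=\big\langle v(f)\wedge v(f'),(\wedge^2A_w)(u(p)\wedge u(p'))\big\rangle.
\end{equation}
Consequently
\begin{equation}\label{upper}
|\kappa_w(p,p';f,f')|\leq C\eta(w)\,\|u(p)\wedge u(p')\|\,\|v(f)\wedge v(f')\|.
\end{equation}

\begin{lemma}\label{examples}
Dominated families in $\mathrm{GL}_2(\mathbb R)$ satisfying the non-overlapping condition of \cite{BR} are twist families. So are ordered families, and for these $\kappa_w(pi,p'i';jf,j'f')>0$ whenever $i<_1i'$ and $j<_2j'$, for every $w$.
\end{lemma}
\begin{proof}
For long $w$ the numbers $a$ and $b$ have the same sign, so $|\kappa_w|\geq|a-b|/\|A_w\|^2$. It suffices to prove $|a-b|\geq c\|\wedge^2A_w\|>0$.

The non-overlapping condition says that $u$ and $v$ are injective as maps into the projective line \cite{BR}. The right side of \eqref{minor} is then $\det A_w$ times two determinants which are bounded away from zero by compactness.

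For an ordered family, $u(pi)$ is a positive combination of the columns of $A_i$, and $v(jf)$ is a positive combination of the rows of $A_j$. So all coordinates of $u(pi)\wedge u(p'i')$ and of $v(jf)\wedge v(j'f')$ are positive and bounded below. The matrix $\wedge^2A_w$ is nonzero and non-negative, so $a-b\geq c\|\wedge^2A_w\|$. Since $a,b>0$, the sign of $\kappa_w$ is as stated.
\end{proof}

We now normalise the vectors $u(p)$. For $\varrho^+$ this is the description of the Mather set by an extremal norm \cite{M2}, and for $\varrho^-$ it follows the Barabanov functions of \cite{BR}. Put
\[N^+(p):=\sup_w\frac{\|A_wu(p)\|}{(\varrho^+)^{|w|}},\qquad N^-(p):=\inf_w\frac{\|A_wu(p)\|}{(\varrho^-)^{|w|}},\qquad U^\pm(p):=\frac{u(p)}{N^\pm(p)},\]
where $w$ may be empty. By \eqref{dom} and \eqref{quasi}, $N^\pm$ is bounded away from zero and infinity. Define $r^\pm$ by
\begin{equation}\label{loss}
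\|A_iU^\pm(p)\|=\varrho^\pm e^{-r^\pm(pi)}\|U^\pm(pi)\|.
\end{equation}
Restricting the supremum and infimum to words beginning with $i$ shows that $r^+\geq0\geq r^-$. If $p$ and $p'$ share their last $n$ letters, then $\log\|A_wu(p)\|$ and $\log\|A_wu(p')\|$ differ by at most $C\theta^n$, uniformly in $w$. The same therefore holds for $\log N^\pm$ and $r^\pm$.

Let $Y^\pm$ be the subshift of all sequences such that $r^\pm$ vanishes on the past of every shift. By \eqref{loss},
\[\log\|A_{x_1\cdots x_n}\|=n\log\varrho^\pm-\sum_{j=1}^nr^\pm(px_1\cdots x_j)+O(1).\]
Thus $\lambda(\mu)=\log\varrho^\pm-\int r^\pm d\mu$, and so $Z^\pm\subseteq Y^\pm$. These sets are nonempty: by the definition of $\varrho^\pm$ there are words for which the sum is $o(n)$, and any limit of their empirical measures has $\int r^\pm d\mu=0$.

\begin{lemma}\label{closing}
If every subword of length $n$ of $\cdots www\cdots$ belongs to $L_n(Y^\pm)$, then
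\[\big|\log\rho(A_w)-|w|\log\varrho^\pm\big|\leq C|w|\theta^n.\]
\end{lemma}
\begin{proof}
We have $|r^\pm|\leq C\theta^n$ along this periodic orbit. Apply \eqref{loss} over one period to the eigenvector $U^\pm(\cdots www)$.
\end{proof}

The next inequality is the higher-dimensional form of the cross-ratio argument of \cite{BR}, which goes back to \cite{BM}.

\begin{lemma}\label{monotone}
If $(p,wf)$ and $(p',wf')$ belong to $Y^\pm$, then $\pm\kappa_w(p,p';f,f')\geq0$.
\end{lemma}
\begin{proof}
Since $v(wf)$ is proportional to $A_w^Tv(f)$, we may take $w$ to be empty. Consider the upper sign, and write $f=zg$ with $|z|=n$. By \eqref{loss},
\[\left|\frac{\langle v(f),U^+(p')\rangle}{\langle v(f),U^+(p)\rangle}\right|
=\left|\frac{\langle v(g),A_zU^+(p')\rangle}{\langle v(g),A_zU^+(p)\rangle}\right|
\leq\left|\frac{\langle v(g),U^+(p'z)\rangle}{\langle v(g),U^+(pz)\rangle}\right|.\]
The last ratio is $1+O(\theta^n)$, so the first is at most $1$. Multiply this inequality by the one obtained by exchanging $(p,f)$ with $(p',f')$. For the lower sign all the inequalities are reversed.
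\end{proof}

\section{Proofs of main theorems}\label{proofs}

Fix a sign, and write $Y=Y^\pm$.

\begin{lemma}\label{special}
If $\A$ is a twist family, there is an integer $\beta$ such that $Y$ has at most $\beta$ right-special words of each length.
\end{lemma}
\begin{proof}
We claim that the following is impossible for a sufficiently large fixed $N$: the four words $awb$, $a'wb'$, $awb'$, $a'wb$ occur in $Y$, where $|w|\geq n_0$, the words $a,a',b,b'$ have length $N$, the last letters of $a,a'$ differ, and the first letters of $b,b'$ differ.

Otherwise, extend these four words, in the order listed, to points $(p_j,wf_j)\in Y$ for $j=1,\ldots,4$. By Lemma \ref{monotone} and \eqref{twist}, the numbers
\[\kappa_w(p_1,p_2;f_1,f_2)\quad\text{and}\quad\kappa_w(p_3,p_4;f_3,f_4)\]
have the same sign and modulus at least $c\eta(w)$. The cross-ratio is additive in each pair of arguments, in the sense that $\kappa_w(p,p'';\cdot)=\kappa_w(p,p';\cdot)+\kappa_w(p',p'';\cdot)$. We can therefore replace $p_3,p_4,f_3,f_4$ successively by $p_1,p_2,f_2,f_1$, with total error at most $C\theta^N\eta(w)$ by \eqref{holder} and \eqref{upper}. This turns the second number into minus the first. Hence $2c\leq C\theta^N$, which is false for large $N$.

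To each right-special word $z$ of length $n\geq N+n_0$, attach its first $N$ letters, its last $n_0$ letters, and two right extensions $b,b'$ of length $N$ with different first letters. Suppose that two distinct words receive the same data, and let $w$ be their longest common suffix. Then $|w|\geq n_0$, and in each word more than $N$ letters precede $w$. This is the excluded configuration. So there are at most $m^{3N+n_0}$ right-special words of length $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Lemma \ref{special} gives $\#L_{n+1}(Y)-\#L_n(Y)\leq m\beta$, which proves (1). In any point of $Y$, two of any $\#L_n(Y)+1$ consecutive subwords of length $n$ coincide. The word leading from one occurrence to the other satisfies the hypothesis of Lemma \ref{closing}, which proves (2).

For (3), Lemmas \ref{examples} and \ref{monotone} show that the pairs $(i,j)$ for which $iwj$ occurs in $Y$ form a chain in the product of $<_1$ with $<_2$, or with its reverse in the case of $Y^-$. If $w$ has $s$ left extensions and $t$ right extensions, there are therefore at most $s+t-1$ such pairs. Summing over $w\in L_n(Y)$ gives $\#L_{n+2}\leq2\#L_{n+1}-\#L_n$. Since $\#L_0=1$ and $\#L_1\leq m$, the result follows.
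\end{proof}

We next describe what replaces an optimal periodic product. A \emph{certificate} for $\A$ consists of the following data.
\begin{itemize}
\item A finite directed graph with vertex set $V$ and edge set $E$, containing a closed path, and a nonempty word $h(e)$ over $\I$ for each $e\in E$.
\item A map $\varphi$ taking vertices to vertices and edges to nonempty paths, compatibly with endpoints, which at least doubles the number of edges of each simple cycle, and hence of each closed path.
\item A semialgebraic set $S$ of tuples $B=(B_e)_{e\in E}$ of real $d\times d$ matrices, and a semialgebraic function $q\colon S\to[0,\frac12]$.
\end{itemize}
Writing $\Phi(B):=(B_{\varphi(e)})_{e\in E}$, we require that $(A_{h(e)})_{e\in E}\in S$, and that
\begin{equation}\label{cert}
\Phi(B)\in S,\qquad q(\Phi(B))\leq q(B)^2,\qquad|(\tr B_\gamma)^2-1|\leq q(B)
\end{equation}
for all $B\in S$ and all closed paths $\gamma$ with at most $\#V+1$ edges.

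For such a path $\gamma$, the words $w_n:=h(\varphi^n(\gamma))$ satisfy
\begin{equation}\label{sound}
|w_n|\geq2^n,\qquad|(\tr A_{w_n})^2-1|\leq2^{-2^n}.
\end{equation}
If $\A$ is dominated then $|\tr A_w|=\rho(A_w)(1+O(\theta^{|w|}))$, so
\begin{equation}\label{sound2}
|\log\rho(A_{w_n})|\leq Ce^{-c2^n}.
\end{equation}
In particular, a certificate proves that $\varrho^-\leq1\leq\varrho^+$.

\begin{proposition}\label{exists}
Let $\A$ be a twist family with real algebraic entries and $\varrho^\pm=1$. Then either $\rho(A_w)=1$ for some nonempty word $w$, or $\A$ has a certificate.
\end{proposition}
\begin{proof}
Assume that no such word exists, and let $K$ be a number field containing the entries. A minimal subshift $X\subseteq Y$ is then aperiodic, by Lemma \ref{closing}.

\emph{Step 1: graphs.} We use reduced Rauzy graphs, as in \cite{Fe}. Let $n=2^k$. The vertices of $\Gamma_k$ are the right-special words of length $n$ of $X$, of which there are at most $\beta$. For each vertex $z$ and each letter $i$ with $zi\in L_{n+1}(X)$, extend $zi$ by forced letters until its last $n$ letters first form a vertex $z'$. This defines an edge $e$ from $z$ to $z'$, whose label $h_k(e)$ is the word appended to $z$. A repeated word of length $n$ during the forced extension would give a periodic point of $X$, so $1\leq|h_k(e)|\leq Cn$. The label of every closed path satisfies the hypothesis of Lemma \ref{closing}.

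A suffix of a right-special word is right-special. Thus taking suffixes maps the vertices of $\Gamma_{k+1}$ to vertices of $\Gamma_k$. Cutting a label whenever the last $n$ letters read form a vertex of $\Gamma_k$ assigns to each edge $e$ of $\Gamma_{k+1}$ a path $\varphi_k(e)$ in $\Gamma_k$. This is compatible with endpoints, and $h_{k+1}=h_k\circ\varphi_k$.

\emph{Step 2: closed paths are long.} Let $k$ be large, and let $w$ be the label of a closed path of $\Gamma_k$ with $|w|\leq n$. Then $0<|\rho(A_w)-1|\leq Cn\theta^n$, and the other eigenvalues of $A_w$ have modulus less than one. So
\[0<|\det(I-A_w^2)|\leq Cn\theta^n.\]
This determinant lies in $K$, and its denominator and conjugates are at most $e^{C|w|}$. Taking its norm gives Liouville's inequality $|\det(I-A_w^2)|\geq e^{-C|w|}$. Hence every closed path of $\Gamma_k$ has a label of length at least $c2^k$.

Any $\beta$ consecutive edges contain a closed path, and $|h_{k+1}(e)|\leq C2^k$. It follows that the paths $\varphi_k(e)$ have boundedly many edges. After numbering vertices and edges, there are only finitely many triples $(\Gamma_k,\Gamma_{k+1},\varphi_k)$.

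\emph{Step 3: trace coordinates.} Attach a variable $d^2\times d^2$ matrix $M_e$ to each edge of a finite graph $\Gamma$. The $\mathbb Q$-algebra generated by the traces $\tr M_\gamma$ of closed paths is generated by finitely many of them \cite{LP}. For each graph which occurs, fix such a generating list, including all closed paths with at most $\beta+1$ edges. For a tuple $B$ of $d\times d$ matrices, take $M_e=B_e\otimes B_e$, and let $y_\Gamma(B)$ be the vector of the numbers
\[\tr M_\gamma-1=(\tr B_\gamma)^2-1,\]
with $\gamma$ running through the list.

Since $\varphi_k$ takes closed paths to closed paths, there is a polynomial map $F_k$ over $\mathbb Q$, depending only on $(\Gamma_k,\Gamma_{k+1},\varphi_k)$, such that
\[y_{\Gamma_{k+1}}\big((B_{\varphi_k(e)})_e\big)=F_k(y_{\Gamma_k}(B))\]
for every $B$. The points $P_k:=y_{\Gamma_k}((A_{h_k(e)})_e)$ satisfy $P_{k+1}=F_k(P_k)$. Their coordinates come from words of length between $c2^k$ and $C2^k$. They therefore have denominators and conjugates at most $e^{C2^k}$, and Lemma \ref{closing} gives $\|P_k\|\leq e^{-c2^k}$ for large $k$.

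\emph{Step 4: conclusion.} Proposition \ref{attract} supplies arbitrarily large $k$ and $j$ with $\Gamma_k=\Gamma_{k+j}$, together with a set $S_0$ and a function $q_0$. Take the graph $\Gamma_k$, and put
\[h=h_k,\qquad\varphi=\varphi_k\circ\cdots\circ\varphi_{k+j-1},\qquad S=y_{\Gamma_k}^{-1}(S_0),\qquad q=q_0\circ y_{\Gamma_k}.\]
Then $(A_{h(e)})_e\in S$ and \eqref{cert} holds. By Step 2 the image of a simple cycle under $\varphi$ has at least $c2^j$ edges, which exceeds $2\beta$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decide}]
Fix the graph, $h$, $\varphi$, and the format of the formulas defining $S$ and $q$. Being a certificate is then a first-order condition on their coefficients. By the Tarski--Seidenberg theorem \cite{BCR}, if a certificate exists then one exists with real algebraic coefficients, and such candidates can be enumerated and checked.

To decide whether $\varrho^+<1$, search in parallel for an $n$ with $\max_{|w|=n}\|A_w\|<1$, for a nonempty word with $\rho(A_w)\geq1$, and for a certificate. The first search succeeds exactly when $\varrho^+<1$. Success of either of the others implies $\varrho^+\geq1$. Conversely, one of these two succeeds if $\varrho^+>1$, by \eqref{quasi}, and if $\varrho^+=1$, by Proposition \ref{exists}.

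In the same way, $\varrho^-\leq1$ holds exactly when there is a nonempty word with $\rho(A_w)\leq1$ or a certificate. To recognise $\varrho^->1$, search for an $n$ and a nonempty semialgebraic cone $\mathcal K\subseteq\mathbb R^d\setminus\{0\}$ such that
\[A_wx\in\mathcal K,\qquad\|A_wx\|\geq2\|x\|\qquad(x\in\mathcal K,\ |w|=n).\]
Their existence implies $\varrho^->1$. Conversely, suppose that $\varrho^->1$ and fix a small $\varepsilon$. Choose a semialgebraic cone whose directions contain the $\varepsilon$-neighbourhood of the directions $u(p)$ and lie in their $2\varepsilon$-neighbourhood. For a unit vector $x$ in this cone, close to $u(p)$, \eqref{dom} gives $\|A_wx\|\geq c\|A_w\|\geq c(\varrho^-)^n$. The direction of $A_wx$ is then within $C\theta^n$ of $u(pw)$. So every large $n$ will do.
\end{proof}

\section{Applications to boundedness and transcendence for ordered pairs}\label{app}

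In general a certificate bounds $\varrho^+$ only from below. For ordered pairs, concavity turns the rate of convergence in \eqref{sound2} into an exact upper bound.

The \emph{slope} of a word or measure over $\{1,2\}$ is its frequency of the letter $2$. We use the following standard facts.
\begin{enumerate}
\item[(a)] A subshift which never contains both $1w1$ and $2w2$ is balanced. It has a unique invariant measure, which is the Sturmian measure $\mu_\alpha$ of some slope $\alpha$. For rational $\alpha$ this is the periodic measure of the Christoffel word of slope $\alpha$ \cite[Chapter 2]{Lo}.
\item[(b)] A positive word belonging to a basis of the free group $F_2$ is a cyclic permutation of a Christoffel word. Each Christoffel word forms a basis with a positive word of larger slope, unless its slope is $1$, and with one of smaller slope, unless its slope is $0$ \cite{KR}.
\item[(c)] An aperiodic Sturmian subshift has one right-special word of each length \cite{Lo}, and the two first return words to it form a basis of $F_2$ \cite{Be}.
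\end{enumerate}

\begin{proof}[Proof of Theorem \ref{pairs}]
By \eqref{quasi}, the products are bounded exactly when $\varrho^+\leq1$. Both strict inequalities can be recognised, so it remains to recognise $\varrho^+=1$.

If the two orders agree, Lemmas \ref{examples} and \ref{monotone} show that $12$ and $21$ do not both occur in $Y^+$. Every maximising measure is then carried by the constant sequences, and $\varrho^+=\max_i\rho(A_i)$ is a computable algebraic number.

Suppose from now on that the orders are opposite. The same lemmas show that $1w1$ and $2w2$ never both occur in $Y^+$. By (a), there is a unique maximising measure $\mu_{\alpha_*}$.

Let $\mathcal E(\alpha)$ be the maximum of $\lambda(\mu)$ over measures of slope $\alpha$. This function is concave and upper semicontinuous on $[0,1]$, hence continuous. Its maximum is $\log\varrho^+$, attained only at $\alpha_*$. For $0<\alpha<1$, a supporting line at $\alpha$ shows that a measure attaining $\mathcal E(\alpha)$ is maximising for $(A_1,tA_2)$ for some $t>0$. That pair is also ordered, so the measure is $\mu_\alpha$. By (b), every positive word $w$ belonging to a basis of $F_2$ therefore satisfies
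\begin{equation}\label{christoffel}
|w|\,\mathcal E(\operatorname{slope}w)=\log\rho(A_w).
\end{equation}

We give two tests, each of which implies $\varrho^+=1$.

\emph{First test.} Let $w$ be a Christoffel word of slope $\alpha$ with $\rho(A_w)=1$, and let $\Pi=\lim A_w^k$ be its Perron projection. Let $z$ be a positive word forming a basis with $w$. The slope $\alpha_k$ of $w^kz$ satisfies $|\alpha_k-\alpha|=1/(|w||w^kz|)$, so by \eqref{christoffel}
\[\frac{\mathcal E(\alpha_k)-\mathcal E(\alpha)}{|\alpha_k-\alpha|}=|w|\log\rho(A_zA_w^k)\longrightarrow|w|\log\tr(A_z\Pi).\]
By concavity, $\alpha$ maximises $\mathcal E$ exactly when $\tr(A_z\Pi)\leq1$ for one such $z$ on each side of $\alpha$ in $[0,1]$. These are inequalities between computable algebraic numbers. A search over $w$ thus succeeds exactly when $\varrho^+=1$ and $\alpha_*$ is rational.

\emph{Second test.} Search for a certificate with one vertex and two edges $e_1,e_2$, in which $h$ and $\varphi$ induce isomorphisms of free groups. The latter condition is verified by exhibiting inverses. Given such a certificate, consider
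\[h\varphi^n(e_1),\qquad h\varphi^n(e_2),\qquad h\varphi^n(e_1e_2).\]
Any two of these words form a basis, and their lengths are at most $C^n$ for $n\geq1$. Their slopes are therefore at mutual distances at least $C^{-2n}$. By \eqref{sound2} and \eqref{christoffel}, we have $|\mathcal E|\leq\delta_n:=Ce^{-c2^n}$ at all three slopes. A concave function lies below each of its chords outside the interval spanned by that chord. Using the two adjacent chords gives
\[\max_{[0,1]}\mathcal E\leq\delta_n(1+2C^{2n})\longrightarrow0.\]
Hence $\varrho^+\leq1$, and the certificate also gives $\varrho^+\geq1$.

Conversely, suppose that $\varrho^+=1$ and $\alpha_*$ is irrational. No word has $\rho(A_w)=1$, since the maximising measure is unique. The subshift $X$ in the proof of Proposition \ref{exists} is Sturmian. By (c), each $\Gamma_k$ has one vertex and two edges, and each $h_k$ is an isomorphism of free groups. So is $\varphi=h_k^{-1}h_{k+j}$, and the second test succeeds. This completes the algorithm.

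Finally, suppose that $\varrho^+$ is algebraic and $\alpha_*$ is irrational. Divide the matrices by $\varrho^+$ and take a certificate as in the second test. The values of $\mathcal E$ at the slopes of $h\varphi^n(e_1)$ tend to $0=\max\mathcal E$, so these slopes tend to $\alpha_*$. Let $H,M\in\mathrm{GL}_2(\mathbb Z)$ be the abelianisations of $h,\varphi$. The directions of $M^n(1,0)^T$ converge to that of $H^{-1}(1-\alpha_*,\alpha_*)^T$, which is therefore an eigenvector of $M$. Since $\varphi$ increases lengths, $M$ is not scalar. It follows that $\alpha_*$ is quadratic.
\end{proof}

\emph{Remark.} The proof shows that, for an oppositely ordered pair, every irrational slope is optimal for $(A_1,tA_2)$ for some real $t>0$. So the finiteness property fails within this class in every dimension. We do not know whether the quadratic case actually occurs with algebraic entries and algebraic $\varrho^+$; the algorithm does not depend on the answer.

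\appendix
\section{Rapidly convergent arithmetic orbits}

The dimension count below is in the spirit of Mahler's method, in the form given in \cite{AF}. Mahler's method was applied to contracted rotations with algebraic parameters in \cite{LN}. We use two facts from \cite[Chapter VIII]{ZS}. The first is Zariski's theorem that the completed local ring at a point of a normal variety over a field of characteristic zero is a domain. The second is Chevalley's lemma: in a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection eventually lies in any given power of the maximal ideal.

\begin{proposition}\label{attract}
Let $K\subset\mathbb C$ be a number field. Let $P_k$ be $K$-rational points of affine spaces $\mathbb A_{\Gamma_k}$, and suppose that $P_{k+1}=F_k(P_k)$, where the indices $\Gamma_k$ and the polynomial maps $F_k$ over $K$ range over finite sets. Suppose that for large $k$ we have $\|P_k\|\leq e^{-c2^k}$, and that a common denominator and all conjugates of the coordinates of $P_k$ are bounded by $e^{C2^k}$.

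Then there are arbitrarily large $k$ and $j$ with $\Gamma_k=\Gamma_{k+j}$, a semialgebraic set $S_0\subset\mathbb A_{\Gamma_k}(\mathbb C)$ containing $P_k$, and a semialgebraic function $q_0\colon S_0\to[0,\frac12]$, such that $G:=F_{k+j-1}\circ\cdots\circ F_k$ satisfies
\[G(P)\in S_0,\qquad q_0(G(P))\leq q_0(P)^2,\qquad\|P\|\leq q_0(P)\qquad(P\in S_0).\]
\end{proposition}
\begin{proof}
\emph{Step 1: a recurring variety.} Work in the disjoint union of the affine spaces. The Zariski closures of the tails of $(P_k)$ stabilise to a set $W$, of dimension $s$ say. For a nonprincipal ultrafilter $\U$ on $\mathbb N$, let $Z(\U)\subseteq W$ be the smallest Zariski closed set containing $P_k$ for $\U$-almost all $k$. It is irreducible. Write $\U+j$ for the translate of $\U$. The map which equals $F_k$ for $\U$-almost all $k$ takes $Z(\U)$ onto a dense subset of $Z(\U+1)$. Hence $\dim Z(\U)\geq\dim Z(\U+1)$.

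We have $\dim Z(\U)=s$ exactly when, for some $s$-dimensional component $Z$ of $W$, the ultrafilter contains all the sets $\{k:P_k\in Z\setminus Z'\}$ with $Z'\subsetneq Z$ closed. Finite intersections of these sets are infinite, by the definition of $W$. So these ultrafilters form a nonempty compact set. It follows that the sets $\{\U:\dim Z(\U+j)=s\}$ are nonempty, compact and decreasing in $j$. Fix $\U$ in their intersection. Each $Z_j:=Z(\U+j)$ is then a component of $W$. It is defined over $K$, since its $K$-points are dense.

Let $\widetilde Z_j\to Z_j$ be the normalisation. Enlarge $K$ so that the finitely many points lying over the origins are $K$-rational. For almost all $k$, the point $P_{k+j}$ has a unique lift $\widetilde P_{k+j}\in\widetilde Z_j$. Since normalisation is proper, these lifts converge along $\U$ to a point $o_j$ over the origin. There are finitely many pairs $(Z_j,o_j)$. After translating $\U$, we may assume that $(Z_j,o_j)=(Z,o)$ for all $j$ in an infinite set $J$ containing $0$.

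\emph{Step 2: rapid decay forces vanishing to second order.} Let $(R,\mm)$ be the local ring of $\widetilde Z$ at $o$, over $K$. For $j\in J$ and $g\in R$, put
\[\nu_j(g):=\lim_{k\to\U}\frac{-\log|g(\widetilde P_{k+j})|}{2^{k+j}}\in[0,\infty].\]
Then $\nu_j(gg')=\nu_j(g)+\nu_j(g')$ and $\nu_j(g+g')\geq\min\{\nu_j(g),\nu_j(g')\}$. The ideal generated by the coordinate functions of $Z$ contains a power of $\mm$. Hence $\nu_j\geq c_0$ on $\mm$, for some $c_0>0$ independent of $j$.

For integers $T\geq1$, consider the proper ideals $I_T:=\{g:\nu_0(g)\geq T\}$, which contain $\mm^{\lceil T/c_0\rceil}$. We claim that $I_T\subseteq\mm^2$ for some $T$. This is trivial if $s=0$, so let $s\geq1$.

If a polynomial $g$ over $K$ of degree at most $t$ does not vanish identically on $Z$, then $g(P_k)\neq0$ for almost all $k$. Liouville's inequality gives $\nu_0(g)\leq C_0t$, where $C_0$ does not depend on $g$. Thus the functions on $Z$ given by polynomials of degree less than $T/C_0$ inject into $R/I_T$, and
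\begin{equation}\label{count}
\dim_KR/I_T\geq cT^s.
\end{equation}
The completion $\widehat R$ is a domain of dimension $s$. Suppose that some $g\neq0$ belongs to every $I_T\widehat R$. Then $R/I_T$ is a quotient of $\widehat R/(g\widehat R+\mm^{\lceil T/c_0\rceil}\widehat R)$. Since $\widehat R/g\widehat R$ has dimension $s-1$, its Hilbert--Samuel polynomial gives $\dim_KR/I_T=O(T^{s-1})$, contradicting \eqref{count}. So $\bigcap_TI_T\widehat R=0$, and the claim follows from Chevalley's lemma.

\emph{Step 3: a superattracting fixed point.} Fix such a $T$, and take any $j\in J$ with $2^jc_0\geq T$. The composition $G=F_{k+j-1}\circ\cdots\circ F_k$ is the same for almost all $k$, and maps $Z$ dominantly to itself. It lifts to a morphism $\widetilde G$ of $\widetilde Z$. For almost all $k$ we have $\widetilde G(\widetilde P_k)=\widetilde P_{k+j}$, so $\widetilde G(o)=o$. For $g\in\mm$,
\[\nu_0(g\circ\widetilde G)=2^j\nu_j(g)\geq T,\]
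and therefore $g\circ\widetilde G\in\mm^2$.

Embed $\widetilde Z$ in an affine space with $o$ at the origin, and let $\pi\colon\widetilde Z\to Z$ be the normalisation map. There are $C_1$ and $0<\varepsilon\leq1/(2C_1)$ such that
\[\|\widetilde G(z)\|\leq C_1\|z\|^2,\qquad\|\pi(z)\|\leq C_1\|z\|\]
for $z\in\widetilde Z(\mathbb C)$ with $\|z\|\leq\varepsilon$. Let $S_0$ be the image of this set under $\pi$, and put $q_0(P):=C_1\min\{\|z\|:\pi(z)=P\}$. These are semialgebraic and satisfy the required relations, and $P_k\in S_0$ for $\U$-almost all $k$.
\end{proof}

\end{document}
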